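# Completeness of Mean–Variance Rules for Risk Minimization in Large Markets

Claude

*Autonomous unpublished manuscript*

## Abstract

Minimizing conditional value-at-risk (CVaR) or another spectral risk measure reduces to mean–variance optimization when returns are elliptical. We show that in a large market the reduction needs no ellipticity, provided the covariance matrix is suitably reweighted. Suppose that portfolio returns have bounded standardized moments of some order above two, and that the expected-return forecast is spread over many directions. Then, for any Lipschitz law-invariant convex risk measure and any convex constraints, a single quadratic program is asymptotically optimal for most forecasts. Randomized mean–variance rules also form an asymptotically complete class of estimators. For Gaussian forecasts and linear constraints, an explicit linearization of any rule is asymptotically at least as good under all such risk measures and return distributions at once. With $N$ assets and three moments, this holds when the forecast has many more than $\sqrt N$ directions, and the threshold is sharp. Finally, suppose that $N$ is proportional to the sample size and that returns have a conditionally Gaussian component. Then every empirical spectral-risk portfolio is strictly dominated, even in its own risk measure, by a mean–variance rule computed from the same data.

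## 1 Introduction

A risk criterion matters to an investor only through the portfolios it selects. Two very different criteria can select almost the same portfolios, and the simpler one may then be the better one to estimate. This paper asks when the simplest criterion, a quadratic form, is enough.

The classical answer is restrictive. Mean–variance analysis (Markowitz, 1952) is exact for elliptical returns and for special separating families (Ross, 1978; Chamberlain, 1983; Owen and Rabinovitch, 1983). Beyond them it is usually defended as an approximation for small risks (Samuelson, 1970; Levy and Markowitz, 1979). CVaR and spectral risk measures (Rockafellar and Uryasev, 2000; Acerbi, 2002) are meant for the remaining cases, where tails are heavy or asymmetric.

Zhou and Yuan (2026) gave these measures a second, statistical role. With elliptical returns and a fixed number $N$ of assets, all spectral measures target the same portfolio, and a well-chosen one can estimate it better than sample mean–variance optimization does. They leave open what happens when $N$ is comparable to the sample size $T$. They also leave open how to choose the criterion without ellipticity, when changing it also changes the target.

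We address both questions. A risk model is typically built once and then applied to many forecasts $\mu$ of expected returns. We therefore evaluate the whole map from forecasts to portfolios, averaging over $\mu$. This leads to three results.

First, ellipticity is not needed for a quadratic reduction. Let $r$ be the return vector, $\rho$ a convex risk measure, and $g$ a convex function encoding constraints and costs. We show that, for most forecasts,
$$
\min_w\{\rho(-w^\top r)+g(w)\}\quad\text{is nearly solved by}\quad \arg\min_w\{\tfrac12w^\top Sw-(\mu-b)^\top w+g(w)\}.
$$
The vector $b$ and the reweighted covariance matrix $S$ do not depend on the realized forecast. The only condition on returns is a moment bound of order $p>2$, and $p=2$ does not suffice.

Second, the reduction extends to estimation. Any procedure is asymptotically matched by a randomized mean–variance rule that uses the same data and requires no knowledge of the return distribution or of $\rho$. For Gaussian forecasts and linear constraints the improvement is explicit and not randomized: regress the portfolio on the forecast and keep the fitted value. This is an analogue of the Rao–Blackwell theorem.

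Third, the improvement is strict when $N/T\to\gamma\in(0,1)$. However the spectral measure is selected, the empirical spectral-risk portfolio is beaten by its own linearization by a margin that does not vanish. In high dimension, the tail criterion is thus best used to construct a covariance matrix.

Our setting differs from that of Zhou and Yuan in two ways. The forecast is observed and independent of the sample used to estimate risk, whereas they estimate the mean from that sample. Our guarantees are also averages over forecasts, not statements about each fixed $\mu$.

The closest mathematical precedent is the theorem of Hall and Li (1993), refined by Leeb (2013). It says that conditional means given a typical projection are nearly linear when the norm of the vector concentrates. Building on Brillinger (1982) and Li and Duan (1989), Erdogdu, Bayati and Dicker (2016) showed that generalized linear problems are nearly solved by scaled least squares, under sub-Gaussian and conditional-moment assumptions. Yaakoubi et al. (2026) and Zhang et al. (2026) derive quadratic surrogates in empirical risk minimization for features satisfying concentration or Poincaré inequalities. In these works the quadratic form attached to the loss is a multiple of the second-moment matrix. We assume no concentration of returns, which is why $S$ must be reweighted, and we allow nonsmooth risk measures.

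In finance, the instability of empirical CVaR portfolios is documented by Ciliberti, Kondor and Mézard (2007) and Lim, Shanthikumar and Vahn (2011). Kelly, Malamud and Pedersen (2023) optimize within the class of linear strategies, and our results give conditions under which that restriction costs nothing. Averaging portfolios over simulated inputs recalls the resampling method of Michaud (1998).

The proofs rest on showing that the Hessian of a smoothed risk is nearly constant over typical portfolios, in the spirit of second-order Poincaré inequalities (Chatterjee, 2009). Convex duality turns this into global optimality, and the separation argument of Wald (1950) gives completeness. For strict domination, we show that an empirical distribution with $O(N)$ atoms never admits the same linearization.

Section 2 sets up the problem. Section 3 treats known return distributions, Section 4 proves completeness, and Section 5 proves strict domination. Section 6 concludes, and the appendices contain the proofs.

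## 2 Risk Measures and Portfolio Rules

### 2.1 Returns and Risk Measures

Write the excess returns as $r=\mu-x\in\mathbb R^N$. The forecast $\mu$ is the conditional mean given the investor's information. The unexpected loss $x$ is centered and independent of $\mu$. Fix a reference matrix $\Sigma\succ0$ and put $\|w\|_\Sigma^2=w^\top\Sigma w$.

**Assumption 1.** For some $p\in(2,3]$ and $K\ge1$, and all $w$,
$$
\mathbb E(w^\top x)^2\le\|w\|_\Sigma^2,\qquad \mathbb E|w^\top x|^p\le K^p\|w\|_\Sigma^p .
$$

With $\Sigma=\operatorname{Cov}(x)$, this only bounds the standardized $p$th moment of each portfolio. It allows arbitrary factor structure, skewness, multivariate $t$ tails, and regime switches in volatility and correlation.

**Assumption 2.** The functional $\rho$ is convex and law invariant, and $|\rho(X)-\rho(X')|\le L\,\mathbb E|X-X'|$.

For $u\in(0,1/2)$, let $\mathcal M_u$ be the set of probability measures on $[u,1-u]$. The spectral measures
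$$
\rho_m(X)=\int\operatorname{CVaR}_\alpha(X)\,dm(\alpha),\qquad \operatorname{CVaR}_\alpha(X)=\min_q\Big\{q+\frac{\mathbb E(X-q)_+}{1-\alpha}\Big\},\qquad m\in\mathcal M_u,
$$
are those studied by Zhou and Yuan. They satisfy Assumption 2 with $L=1/u$. The assumption also covers $\mathbb E\ell(X)$ for every convex $L$-Lipschitz $\ell$.

Let $g:\mathbb R^N\to(-\infty,\infty]$ be any closed proper convex function. It may encode budget, long-only and leverage constraints, as well as trading costs. Define
$$
R(w)=\rho(w^\top x),\qquad F_\mu(w)=R(w)-\mu^\top w+g(w).
$$
If $\rho$ is translation equivariant, then $F_\mu(w)=\rho(-w^\top r)+g(w)$ given $\mu$. Rescaling $\mu$ changes the trade-off between risk and return.

### 2.2 Forecasts and Portfolio Rules

**Assumption 3.** For some $\delta>0$, every $C^1$ function $f$ with bounded gradient satisfies $\operatorname{Var}f(\mu)\le\delta\,\mathbb E\|\nabla f(\mu)\|_\Sigma^2$.

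This Poincaré inequality holds for $\mu\sim\mathsf N(\mu_0,\Omega)$ with $\Omega\preceq\delta\Sigma$ and any $\mu_0$. The main case is $\delta\asymp1/N$, in which a bounded squared Sharpe ratio is spread over all $N$ directions.

A *rule* is a measurable map $v$ from forecasts to portfolios. It has *size at most $D$* if $\mathbb E\|v(\mu)\|_\Sigma^2\le D^2$, and its average objective is $\mathcal F(v)=\mathbb EF_\mu(v(\mu))$. A *mean–variance rule* has the form
$$
w_{S,b}(\mu)=\arg\min_w\{\tfrac12w^\top Sw-(\mu-b)^\top w+g(w)\},\qquad S\succ0 .
$$

Once a historical sample independent of $(\mu,x)$ is fixed, any estimator is a rule. Results about all rules therefore hold sample by sample, for any sample size and any dependence within the sample. In Sections 3 and 4, constants $C$ depend only on $K$, $L$ and $D$.

## 3 Population Theory without Ellipticity

**Theorem 3.1 (Quadratic reduction).** *Let Assumptions 1–3 hold, and suppose that $\Delta:=N\delta^{2-2/p}\le1$. For every $g$ and $D$ there are a vector $b$ and a matrix*
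$$
S=\kappa\Sigma+\mathbb E[\omega(x)xx^\top],\qquad \kappa>0,\quad\omega\ge0,
$$
*such that every rule $v$ of size at most $D$ satisfies*
$$
\mathcal F(w_{S,b})\le\mathcal F(v)+C\Delta^{1/14}.
$$

If $\delta=O(1/N)$, then $\Delta\to0$ for every $p>2$. Suppose that the exact minimizer of $F_\mu$ defines a rule of size at most $D$. Markov's inequality then gives
$$
F_\mu(w_{S,b}(\mu))\le\min_wF_\mu(w)+C\Delta^{1/28}
$$
outside a set of forecasts of probability at most $\Delta^{1/28}$. We have not optimized the exponents.

**Remark 3.1.** The weights are easy to interpret for $\operatorname{CVaR}_\alpha$ with $g=\kappa\|\cdot\|_\Sigma^2/2$ and $\mu\sim\mathsf N(0,\Omega)$. Given $x$, the rule $a+S^{-1}\mu$ has a Gaussian unexpected loss with variance $\sigma(x)^2=x^\top S^{-1}\Omega S^{-1}x$. Formally minimizing the CVaR of the pooled loss gives
$$
S=\kappa\Sigma+\mathbb E\Big[\frac{xx^\top}{(1-\alpha)\sigma(x)}\,\phi\Big(\frac{q-x^\top a}{\sigma(x)}\Big)\Big],
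$$
where $q$ is the value-at-risk and $\phi$ is the standard normal density. This resembles an M-functional of scatter (Maronna, 1976). Each scenario is weighted by its likelihood of placing a typical portfolio at the value-at-risk. The proofs do not use this formula.

## 4 Completeness of Mean–Variance Rules

The matrix in Theorem 3.1 depends on the unknown law of $x$. We now show that a given estimator can be improved without knowing that law.

### 4.1 General Convex Constraints

**Theorem 4.1 (Complete class).** *Let Assumption 3 hold with $\Delta\le1$. Let $v$ be a rule of size at most $D$ with $\mathbb Eg(v(\mu))<\infty$. There are finitely many mean–variance rules and probabilities $\pi_j$ such that*
$$
\sum_j\pi_j\,\mathcal F(w_{S_j,b_j})\le\mathcal F(v)+C\Delta^{1/14}
$$
*holds simultaneously for every law of $x$ satisfying Assumption 1 and every $\rho$ satisfying Assumption 2.*

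By convexity, the averaged portfolio $\sum_j\pi_jw_{S_j,b_j}(\mu)$ satisfies the same bound.

### 4.2 An Explicit Linearization

Choose coordinates in which $\Sigma=I$. Let $\mu=\mu_0+\Omega^{1/2}\xi$, with $\xi\sim\mathsf N(0,I_N)$ and $\Omega\preceq\delta I$. For a rule $v$, put
$$
a=\mathbb Ev(\mu),\qquad A=\mathbb E[v(\mu)\xi^\top],\qquad s=\big(\delta N^{-1/(p-1)}\big)^{1/4}.
$$
Obtain $B$ from $A$ by replacing each singular value $s_i$ with $\min(s_i,s)$. The *linearization* of $v$ is $v^\flat=a+B\xi$. It can be computed by simulating forecasts and regressing the resulting portfolios on them.

If $\Omega\succ0$, let $M\succeq0$ solve $M\Omega M=BB^\top$, and put $v^{\rm MV}=a+M(\mu-\mu_0)$. This is the mean–variance rule on $a+\operatorname{range}(M)$ whose risk matrix is the pseudoinverse of $M$.

**Theorem 4.2 (Linearization).** *Suppose that $\Gamma:=N\delta^{p-1}\le1$, and let $v$ have size at most $D$. Then:*

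1. *$v^\flat$ has size at most $D$ and satisfies every fixed linear equality constraint that $v$ satisfies;*
2. *$\mathbb E\,\mu^\top v^\flat\ge\mathbb E\,\mu^\top v-D^2\Gamma^{1/8}$;*
3. *$\mathbb ER(v^\flat)\le\mathbb ER(v)+C\Gamma^{1/32}$ for every law of $x$ satisfying Assumption 1 and every $\rho$ satisfying Assumption 2.*

*If $\Omega\succ0$, then $v^{\rm MV}$ has the same distribution as $v^\flat$ and satisfies the same three statements.*

### 4.3 Sharpness of the Conditions

When $\operatorname{tr}\Omega\asymp1$, the quantity $1/\delta$ measures the number of directions in the forecast. For $p=3$, Theorem 4.2 asks that this number be much larger than $\sqrt N$. Neither this threshold nor the condition $p>2$ can be removed.

**Proposition 4.3.**

*(a) There are examples with $\operatorname{Cov}(x)=I$, $\mu\sim\mathsf N(0,I/N)$ and $\rho=\operatorname{CVaR}_{1/2}$ in which every mean–variance rule is suboptimal by a fixed positive amount.*

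*(b) Fix $\alpha\in(1/2,1)$. There are Gaussian-forecast examples with $p=3$, $K=2$, $\operatorname{tr}\Omega=1$ and $N\delta^2\to1/2$ that have the following property. Some rule of bounded size has average return $1$, and every affine rule with average return at least $1-o(1)$ has average $\operatorname{CVaR}_\alpha$ larger by a fixed positive amount.*

In (b), the market is large enough to contain every quadratic payoff in the forecasted factors.

## 5 Inadmissibility of Empirical Spectral-Risk Portfolios

We now let $N/T\to\gamma\in(0,1)$, with all constants in the assumptions fixed. The following condition provides curvature.

**Assumption 4.** We have $x=x^\circ+\lambda\Psi^{1/2}z$, where $z\sim\mathsf N(0,I_N)$ is independent of $(x^\circ,\lambda)$. The law of $\lambda>0$ does not depend on $N$, and $\tau\Sigma\preceq\Psi\preceq\Sigma$ for some $\tau>0$.

The normal scale mixtures of Zhou and Yuan have $x^\circ=0$. Here $x^\circ$ may be any component compatible with Assumption 1. Its law, the law of $\lambda$, and $\Psi$ are unknown.

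Let $x_1,\dots,x_T$ be independent copies of $x$, and put $y_t=x_t-\bar x$. Let $\widehat R_m(w)$ be $\rho_m$ applied to the empirical distribution of the $w^\top y_t$. Let $\mathcal A$ be either $\mathbb R^N$ or the budget hyperplane $\{\mathbf 1^\top w=1\}$, and assume that it contains a portfolio $w_0$ with $\|w_0\|_\Sigma$ bounded. For a target $\mu_*>0$, the empirical spectral-risk portfolio is any measurable selection
$$
\widehat w(\mu)\in\arg\min\{\widehat R_{\widehat m}(w):\ w\in\mathcal A,\ \mu^\top w=\mu_*\}.
$$
The measure $\widehat m\in\mathcal M_u$ may depend on the sample and on $\mu$ in any measurable way. This includes fixed CVaR levels, oracle choices, and the adaptive choice of Zhou and Yuan.

**Theorem 5.1 (Strict domination).** *Let Assumptions 1 and 4 hold. Let $\mu\sim\mathsf N(0,\theta^2\Sigma/N)$ be independent of the sample, with $\theta>0$ fixed. For every $\eta>0$ there is $c>0$ such that, for all large $N$, the following holds with probability at least $1-\eta$ over the sample. The mean–variance rule $\widehat w^{\rm MV}$ takes values in $\mathcal A$, and*
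$$
\mathbb E_\mu\,\mu^\top\widehat w^{\rm MV}\ge\mu_*-o(1),\qquad 
\mathbb E_\mu R_m(\widehat w^{\rm MV})\le\mathbb E_\mu R_m(\widehat w)-c\quad\text{for all }m\in\mathcal M_u,
$$
*where $R_m(w)=\rho_m(w^\top x)$ is the out-of-sample risk.*

Both risks are bounded, so the gain is a fixed fraction of the total. The theorem does not say that the ordinary sample covariance matrix wins. The dominating matrix is built from $\widehat w$ and retains what the tail criterion has learned.

## 6 Conclusion

In a large market with diversified forecasts, a convex tail criterion acts on portfolios through one matrix and one vector. Restricting attention to mean–variance rules therefore loses nothing asymptotically, either in the population problem or in estimation. When $N$ is proportional to $T$, direct minimization of empirical spectral risk is strictly worse than a rule in this class, whichever spectral measure is used.

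Three questions remain. We have not identified the best estimator of $S$, or the exact size of the gain in Theorem 5.1. We do not know whether the $\sqrt N$ threshold extends to general convex constraints. We also have not treated forecasts estimated from the same sample as the risk.

## Appendix A. Proofs for Section 3

In all appendices we change coordinates so that $\Sigma=I$. Assumption 1 then gives
$$
\|\mathbb E[f(x)x]\|^2\le\mathbb Ef(x)^2,\qquad |R(w)-R(w')|\le L\|w-w'\|. \tag{A.1}
$$
The letter $Z$ denotes an independent standard normal variable.

We use two standard facts about law-invariant convex functionals on atomless spaces (Föllmer and Schied, 2016, Section 4.5).

- The conjugate $\rho^*(\zeta)=\sup_X\{\mathbb E[X\zeta]-\rho(X)\}$ depends only on the law of $\zeta$.
- Every subgradient $\zeta$ of $\rho$ at $Y$ is comonotone with $Y$. Indeed, $\mathbb E[Y\zeta]=\rho(Y)+\rho^*(\zeta)$ forces equality in the rearrangement inequality.

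If $Y$ has a continuous law, it follows that $\zeta=h(Y)$ with $h$ nondecreasing and $|h|\le L$. Given such an $h$ and $\varepsilon\in(0,1]$, define
$$
\psi(y)=\mathbb Eh(y+\varepsilon Z),\qquad G(w)=\mathbb E[x\,\psi(\langle x,w\rangle)],\qquad H(w)=\mathbb E[xx^\top\psi'(\langle x,w\rangle)].
$$
Then $0\le\psi'\le L/\varepsilon$, $|\psi''|\le L/\varepsilon^2$ and $\|G\|\le L$. The map $G$ is the gradient of a convex function with Hessian $H$. For a rule $W=W(\mu)$, put
$$
S_0=\mathbb EH(W),\qquad b=\mathbb EG(W)-S_0\mathbb EW,\qquad e=G(W)-b-S_0W. \tag{A.2}
$$
We say that $W$ has *Poincaré constant* $d$ if $\operatorname{Var}f(W)\le d\,\mathbb E\|\nabla f(W)\|^2$ for all $C^1$ functions $f$ with bounded gradient.

### A.1 Proof of Theorem 3.1

For use in Appendix B we prove slightly more. We allow $R=\sum_i\pi_iR_i$ to be a finite convex combination, where $R_i(w)=\rho_i(\langle x_i,w\rangle)$ and each pair $(x_i,\rho_i)$ satisfies Assumptions 1 and 2. We also show that the mean–variance rule has size at most $C$. Lemmas A.1 and A.2 are proved in Section A.2.

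We may assume that some rule of size at most $D$ has finite objective. Put $\varepsilon=\Delta^{1/14}$. Since $2-2/p\le4/3$, we have $\delta\le\Delta^{3/4}\le\varepsilon^{10}$.

**A regularized optimizer.** Over rules with $\mathbb E\|w\|^2\le D^2+1$, minimize
$$
\sum_i\pi_i\,\rho_i\big(\langle x_i,w(\mu)\rangle+\varepsilon Z\big)+\mathbb E\Big[g(w)-\langle\mu,w\rangle+\frac\varepsilon2\|w\|^2\Big].
$$
Here $\rho_i$ acts on the law generated jointly by $(x_i,\mu,Z)$. This functional is strongly convex and lower semicontinuous on $L^2$, so it has a minimizer $W$. Slater's condition holds. Hence $W$ is also the unconstrained minimizer when $\varepsilon\|w\|^2/2$ is replaced by $\kappa\|w\|^2/2$, for some $\kappa\ge\varepsilon$. Moreover, $\kappa=\varepsilon$ unless $\mathbb E\|W\|^2=D^2+1$.

The $\rho_i$ are continuous, so the sum and chain rules for subdifferentials apply. They give subgradients $h_i(Y_i)$ at $Y_i=\langle x_i,W\rangle+\varepsilon Z$ such that, with $G=\sum_i\pi_iG_i$,
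$$
\mu-G(W)-\kappa W\in\partial g(W)\quad\text{almost surely}. \tag{A.3}
$$
Since $G$ and $\partial g$ are monotone, (A.3) defines $W$ as a $\kappa^{-1}$-Lipschitz function of $\mu$. By Assumption 3 and mollification, $W$ has Poincaré constant $d=\delta/\varepsilon^2\le\varepsilon^8$.

**Near-optimality of $W$.** Let $v$ have size at most $D$. By (A.3),
$$
F_\mu(v)-F_\mu(W)\ge R(v)-R(W)-\langle G(W),v-W\rangle-\kappa\langle W,v-W\rangle .
$$
By Lemma A.2, applied to each $i$, the first three terms together have expectation at least $-C\varepsilon$. The two alternatives for $\kappa$ give
$$
\kappa\,\mathbb E\langle W,v-W\rangle\le\tfrac\kappa2\big(\mathbb E\|v\|^2-\mathbb E\|W\|^2\big)\le\varepsilon D^2/2 .
$$
Thus $\mathcal F(W)\le\mathcal F(v)+C\varepsilon$.

**Replacement by a mean–variance rule.** Define $S_0$, $b$ and $e$ by averaging (A.2) over $i$. Put $S=S_0+\kappa I$ and $V=w_{S,b}(\mu)$. With a single index $i$, the matrix $S$ has the stated form, with $\omega(x)=\mathbb E_\mu\psi'(\langle x,W\rangle)$. Lemma A.1 gives
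$$
\mathbb E\|e\|^2\le C\varepsilon^{-6}\Delta=C\varepsilon^8 .
$$
Now (A.3) reads $\mu-e-b-SW\in\partial g(W)$, while $\mu-b-SV\in\partial g(V)$. Monotonicity gives $\|V-W\|\le\|e\|/\kappa$, so $V$ has size at most $C$. The inclusion for $V$ also gives
$$
g(V)-g(W)-\langle\mu,V-W\rangle\le\langle b+SV,W-V\rangle\le\langle b+SW,W-V\rangle .
$$
Since $b+SW=G(W)-e+\kappa W$, we obtain from (A.1) that
$$
F_\mu(V)-F_\mu(W)\le(2L+\|e\|)\|e\|/\varepsilon+\|W\|\,\|e\| .
$$
The expectation of the right side is at most $C\varepsilon^3$. ∎

### A.2 Auxiliary Lemmas

**Lemma A.1.** *If $W$ has Poincaré constant $d$, then*
$$
\mathbb E\|e\|^2\le K^4L^2\varepsilon^{-2}Nd\,(d/\varepsilon^2)^{1-2/p}.
$$
*If $W=a+B\xi$ is Gaussian, then also*
$$
\mathbb E\|e\|^2\le K^{2p}L^2\varepsilon^{-4}\sqrt N\,\|BB^\top\|_F^{p-1}.
$$

*Proof.* Let $x'$ be an independent copy of $x$. For any matrix $Q$, Assumption 1 and Minkowski's inequality give
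$$
\|x^\top Qx'\|_{L^p}\le K\,\big\|\,\|Qx'\|\,\big\|_{L^p}\le K^2\|Q\|_F. \tag{A.4}
$$
Define $c(x,x')=\operatorname{Cov}_W\big(\psi'(\langle x,W\rangle),\psi'(\langle x',W\rangle)\big)$, so that $|c|\le L^2\varepsilon^{-2}$. The vector $e$ is centered and has Jacobian $H(W)-S_0$ as a function of $W$. Applying the Poincaré inequality to each coordinate gives
$$
\mathbb E\|e\|^2\le d\,\mathbb E\|H(W)-S_0\|_F^2=d\,\mathbb E[\langle x,x'\rangle^2c(x,x')]. \tag{A.5}
$$

Let $U$ be the operator that sends $f\in L^2(x)$ to the centered version of $\mathbb E_x[f(x)\psi'(\langle x,W\rangle)]$. By the Poincaré inequality and (A.1), $\|U\|_{\rm op}^2\le dL^2\varepsilon^{-4}$. Its Hilbert–Schmidt norm satisfies $\|U\|_{\rm HS}^2\le L^2\varepsilon^{-2}$. Since $c$ is the kernel of $U^*U$,
$$
\mathbb Ec^2\le\|U\|_{\rm op}^2\|U\|_{\rm HS}^2\le dL^4\varepsilon^{-6}.
$$
Interpolating with the uniform bound gives $\|c\|_{L^{p/(p-2)}}\le L^2\varepsilon^{-2}(d/\varepsilon^2)^{1-2/p}$. Hölder's inequality in (A.5), together with (A.4) for $Q=I$, proves the first claim.

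In the Gaussian case put $\vartheta=x^\top BB^\top x'$. The Poincaré inequality in $\xi$ gives
$$
\mathbb E\|e\|^2\le\mathbb E\|(H(W)-S_0)B\|_F^2=\mathbb E[\langle x,x'\rangle\,\vartheta\,c(x,x')].
$$
For jointly Gaussian $(X,X')$ we have $|\operatorname{Cov}(f(X),f(X'))|\le\|f'\|_\infty^2|\operatorname{Cov}(X,X')|$. Hence
$$
|c|\le L^2\varepsilon^{-4}\min(1,|\vartheta|)\le L^2\varepsilon^{-4}|\vartheta|^{p-2}.
$$
Hölder's inequality and (A.4) prove the second claim. ∎

**Lemma A.2.** *Let $W$ and $v$ be rules of size at most $D+1$, and let $W$ have Poincaré constant $d\le\varepsilon^8$. Suppose that $h(Y)$ is a subgradient of $\rho$ at $Y=\langle x,W\rangle+\varepsilon Z$, under the joint law of $(x,\mu,Z)$. Then*
$$
\mathbb ER(v)\ge\mathbb ER(W)+\mathbb E\langle G(W),v-W\rangle-C\varepsilon .
$$

*Proof.* Let $\phi_\varepsilon$ be the density of $\varepsilon Z$. Given $\mu$, the variable $Y$ has density $p_\mu(y)=\mathbb E_x\phi_\varepsilon(y-\langle x,W\rangle)$. By the Poincaré inequality and (A.1),
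$$
\int\operatorname{Var}p_\mu(y)\,dy\le d\int\phi_\varepsilon'(y)^2\,dy\le d\varepsilon^{-3}\le\varepsilon^5 .
$$
Let $t(\mu)$ be the total variation distance between the conditional and unconditional laws of $Y$. Splitting the integral at $|y|=1/\varepsilon$ gives
$$
2\,\mathbb Et(\mu)\le(2/\varepsilon)^{1/2}\varepsilon^{5/2}+2\varepsilon^2\mathbb EY^2\le C\varepsilon^2 .
$$

Given $\mu$, couple $Y$ with a variable $Y'$ that has the unconditional law of $Y$, so that $\mathbb P(Y'\ne Y\mid\mu)=t(\mu)$. Then $h(Y')$ has the same law as $\zeta=h(Y)$, and therefore
$$
R(v)\ge\mathbb E[\langle x,v\rangle h(Y')\mid\mu]-\rho^*(\zeta)\ge\langle G(W),v\rangle-\rho^*(\zeta)-2L\|v\|\sqrt{t(\mu)} .
$$
The subgradient identity gives
$$
-\rho^*(\zeta)=\rho(Y)-\mathbb E[Y\zeta]\ge\rho(Y)-\mathbb E\langle G(W),W\rangle-L\varepsilon .
$$
Finally, $R(W)\le\rho(Y)+L\varepsilon+L\,\mathbb E[|Y-Y'|\mid\mu]$, and $\mathbb E|Y-Y'|\le C(\mathbb Et(\mu))^{1/2}\le C\varepsilon$. Averaging over $\mu$ and combining these bounds proves the lemma. ∎

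## Appendix B. Proofs for Section 4

### B.1 Proof of Theorem 4.1

Put $\varepsilon=\Delta^{1/14}$, and normalize each admissible $R$ so that $R(0)=0$. These functions are $L$-Lipschitz. By the Arzelà–Ascoli theorem there are admissible $R_1,\dots,R_n$ such that every admissible $R$ satisfies $|R(w)-R_i(w)|\le\varepsilon(1+\|w\|^2)$ for some $i$ and all $w$. Write $\mathcal F_i$ for the average objective under $R_i$.

Let $C_1$ bound both the size and the error constant in Section A.1. Let $\mathcal K\subset\mathbb R^n$ be the convex hull of the vectors $(\mathcal F_i(V)-\mathcal F_i(v))_{i\le n}$, where $V$ ranges over mean–variance rules of size at most $C_1$ with finite objective.

Suppose that $\mathcal K$ misses the open set $\{y:\max_iy_i<2C_1\varepsilon\}$. Separation then gives a probability vector $\pi$ with $\sum_i\pi_iy_i\ge2C_1\varepsilon$ on $\mathcal K$. This contradicts Section A.1 for $R=\sum_i\pi_iR_i$. Hence some point of $\mathcal K$ has all coordinates below $2C_1\varepsilon$. It is a finite mixture of mean–variance rules, and passing from $R_i$ to $R$ costs at most $C\varepsilon$. ∎

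### B.2 Proof of Theorem 4.2

Write $W=v^\flat$. Both $A$ and $B$ vanish on $\ker\Omega$, so $W$ is a function of $\mu$. Bessel's inequality gives $\|a\|^2+\|A\|_F^2\le D^2$. The common range of $A$ and $B$ lies in the span of the values of $v-a$. This proves statement 1.

For statement 2,
$$
\mathbb E\langle\mu,v-W\rangle=\operatorname{tr}\big(\Omega^{1/2}(A-B)\big)\le\sqrt\delta\sum_i(s_i-s)_+\le\frac{\sqrt\delta\,D^2}{s}=D^2\Gamma^{1/(4p-4)}\le D^2\Gamma^{1/8}.
$$

For statement 3, put $\varepsilon=\Gamma^{1/32}$. Then $\sqrt N s^{p-1}=\Gamma^{1/4}=\varepsilon^8$, so $W$ has Poincaré constant $s^2\le s^{p-1}\le\varepsilon^8$. Choose a subgradient as in Lemma A.2. By that lemma, it suffices to show that $\mathbb E\langle G(W),v-W\rangle\ge-C\varepsilon$.

Write $G(W)=\mathbb EG(W)+S_0B\xi+e$. The constant term contributes zero. The linear term contributes $\operatorname{tr}(S_0(A-B)B^\top)$, which is nonnegative because $S_0$ and $(A-B)B^\top$ are positive semidefinite. Since $\|BB^\top\|_F\le sD$, Lemma A.1 gives $\mathbb E\|e\|^2\le C\varepsilon^4$. The last term therefore contributes at least $-C\varepsilon^2$.

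If $\Omega\succ0$, take $M=\Omega^{-1/2}(\Omega^{1/2}BB^\top\Omega^{1/2})^{1/2}\Omega^{-1/2}$, the Gaussian optimal transport map (Dowson and Landau, 1982). Then $v^{\rm MV}$ and $W$ have the same law. Moreover, $\operatorname{tr}(M\Omega)=\|\Omega^{1/2}B\|_*\ge\operatorname{tr}(\Omega^{1/2}B)$, where $\|\cdot\|_*$ is the nuclear norm. So the average return does not decrease. ∎

### B.3 Proof of Proposition 4.3

(a) Let $x$ be uniform on the $2N$ signed coordinate vectors of length $\sqrt N$. Let $g=\|w\|^2/2$ and $\mu=\xi/\sqrt N$. Then $R(w)=\|w\|_1/\sqrt N$, and $F_\mu$ is minimized by $w_i=f(\xi_i)/\sqrt N$, where $f(z)=\operatorname{sgn}(z)(|z|-1)_+$. For this $g$, mean–variance rules are affine. By strong convexity, each has average suboptimality at least $\frac12\min_{a,b}\mathbb E(f(Z)-a-bZ)^2>0$.

(b) Let $z$ and $\xi$ be independent standard Gaussian vectors in $\mathbb R^k$, and let $N=k(k+1)/2$. Put
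$$
x=\big((z_i)_i,(z_iz_j)_{i<j}\big),\qquad\mu=(\xi/\sqrt k,\,0).
$$
Then $\operatorname{Cov}(x)=I$ and $\delta=1/k$. Gaussian hypercontractivity gives $K=2$ for $p=3$.

The problem is invariant under signed permutations of the $k$ indices. Averaging an affine rule over this group preserves its average return and, by convexity, does not increase its average risk. The invariant affine rules are the multiples of $\mu$. Hence an affine rule with average return at least $1-o(1)$ has average risk at least $\operatorname{CVaR}_\alpha(Z)-o(1)$.

Now take $v=\big(\xi/\sqrt k,(2t\xi_i\xi_j/k)_{i<j}\big)$, which has average return $1$ and bounded size. With $Y=\langle\xi,z\rangle/\sqrt k$,
$$
\langle x,v\rangle=Y+t\Big(Y^2-\frac1k\sum_i\xi_i^2z_i^2\Big).
$$
Its average risk converges to $\operatorname{CVaR}_\alpha(Z+t(Z^2-1))$. The derivative of this limit at $t=0$ is $q\phi(q)/(1-\alpha)>0$, where $q$ is the normal $\alpha$-quantile. A small fixed $t<0$ proves the claim. ∎

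## Appendix C. Proofs for Section 5

In this appendix, $c$ and $C$ may depend on $\eta$ and on the fixed parameters of Section 5. They do not depend on $N$, on $m$, or on the sample. Let $\mathcal A_0$ be the direction space of $\mathcal A$, and let $\Pi$ be the orthogonal projection onto it. Define
$$
n(w)=\frac1T\sum_t|\langle y_t,w\rangle|,\qquad
\operatorname{gap}_m(w)=\widehat R_m(w)-\inf_{d\in\mathcal A_0,\ \langle\mu,d\rangle=0}\widehat R_m(w+d).
$$

### C.1 Proof of Theorem 5.1

By Lemma C.1 below, with probability at least $1-\eta$, every $w$ satisfies
$$
n(w)\le C_0\|w\|,\qquad\#\{t:|\langle y_t,w\rangle|\ge c_0\|w\|\}\ge c_0T. \tag{C.1}
$$
Fix such a sample. Expectations below are over $\mu$ unless stated otherwise.

**Size of the empirical rule.** For centered $X$, the integral of its quantile function over $[\alpha,1]$ is concave in $\alpha$. It vanishes at both endpoints and has maximum $\mathbb E|X|/2$. Hence $\widehat R_m(w)\ge u\,n(w)/2\ge c\|w\|$. Also, $\widehat R_m$ is $(C_0/u)$-Lipschitz. Comparison with the feasible portfolio
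$$
w_0+(\mu_*-\langle\mu,w_0\rangle)\,\Pi\mu/\|\Pi\mu\|^2
$$
shows that $\widehat w$ has size at most a constant $D$.

We apply Theorem 4.2 with $\delta=\theta^2/N$, for which $\Gamma\to0$ and $s\to0$. It gives the claims about $\mathcal A$ and the average return. Write $W=\widehat w^\flat=a+B\xi$. Since $W$ and $\widehat w^{\rm MV}$ have the same law, it remains to bound $\mathbb ER_m(W)$.

**Separation from the linearization.** For large $N$,
$$
\|B\|_*\ge\operatorname{tr}B=\sqrt N\,\mathbb E\langle\mu,W\rangle/\theta\ge\mu_*\sqrt N/(2\theta).
$$
Lemma C.2 below therefore gives $\operatorname{gap}_{\widehat m}(W)\ge c$ with probability tending to one. The function $\operatorname{gap}_{\widehat m}$ is $C$-Lipschitz. By optimality and positive homogeneity, it vanishes on the ray $\mathbb R_+\widehat w$. Thus $\operatorname{dist}(W,\mathbb R_+\widehat w)\ge c$ with probability tending to one.

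Next, Hölder's inequality gives, for any $t>0$,
$$
\mu_*\le\mathbb E\|\mu\|\|\widehat w\|\le\theta t+2\theta D\,\mathbb P(\|\widehat w\|\ge t)^{1/4}.
$$
Take $t=\mu_*/(2\theta)$ and use Markov's inequality for the upper tails. We obtain an event $\mathcal E$ of probability at least $c$ on which both $\|\widehat w\|$ and $\|W\|$ lie in $[c,C]$, and $\operatorname{dist}(W,\mathbb R_+\widehat w)\ge c$.

Put $\bar w=(\widehat w+W)/2$, $t_0=\|\bar w\|_\Psi$ and $t_1=(\|\widehat w\|_\Psi+\|W\|_\Psi)/2$. The norm $\|\cdot\|_\Psi$ is a Hilbert norm equivalent to $\|\cdot\|$. On $\mathcal E$ the angle between $\widehat w$ and $W$ is bounded below, so $t_1-t_0\ge c_1$ for a constant $c_1>0$.

**Curvature of the population risk.** Fix $\mu$ and put $X=\langle x^\circ,\bar w\rangle$. By Assumption 4, $\langle x,w\rangle$ has the law of $\langle x^\circ,w\rangle+\lambda\|w\|_\Psi Z$. By convexity,
$$
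\tfrac12R_m(\widehat w)+\tfrac12R_m(W)-R_m(\bar w)\ge\rho_m(X+\lambda t_1Z)-\rho_m(X+\lambda t_0Z).
$$
Let $q$ be an $\alpha$-quantile of $X+\lambda t_1Z$. Using $q$ in the variational formula for both terms gives
$$
\operatorname{CVaR}_\alpha(X+\lambda t_1Z)-\operatorname{CVaR}_\alpha(X+\lambda t_0Z)\ge\int_{t_0}^{t_1}\mathbb E_{x^\circ,\lambda}\Big[\lambda\,\phi\Big(\frac{q-X}{\lambda t}\Big)\Big]dt\ge0 .
$$
For $\mu\in\mathcal E$, Assumption 1 bounds the second moments of $X$ and $\lambda t_1Z$, and hence bounds $|q|$. With probability at least $1/4$, the variable $\lambda$ is at least its median and $|X|\le C$. The integrand is therefore at least $c$ for $t\in[t_1-c_1/2,t_1]$. Integrating over $m$ and $\mu$ yields
$$
\mathbb ER_m(\bar w)\le\tfrac12\mathbb ER_m(\widehat w)+\tfrac12\mathbb ER_m(W)-c .
$$

The rule $\bar w$ has mean $a$ and regression matrix $(A+B)/2$, so its linearization is again $W$. Theorem 4.2 gives $\mathbb ER_m(W)\le\mathbb ER_m(\bar w)+o(1)$, uniformly over $m\in\mathcal M_u$. Combining the two inequalities proves the theorem. ∎

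### C.2 Auxiliary Lemmas

**Lemma C.1.** *For each $\eta>0$ there are $c_0,C_0>0$ such that, for large $N$, (C.1) holds for all $w$ with probability at least $1-\eta$.*

*Proof.* Put $\Lambda=\sup_{\|w\|\le1}T^{-1}\sum_t|\langle x_t,w\rangle|$. Symmetrization and contraction (Ledoux and Talagrand, 1991) give $\mathbb E\Lambda\le1+2\sqrt{N/T}\le3$. So $\Lambda\le\Lambda_0:=6/\eta$ with probability at least $1-\eta/2$, and then $n(w)\le2\Lambda_0\|w\|$.

Put $\beta=(1-\gamma)/6$, and choose $\lambda_0>0$ with $\mathbb P(\lambda<\lambda_0)<\beta$. With probability tending to one, at most $\beta T$ indices have $\lambda_t<\lambda_0$.

On these events, suppose that a unit vector $w$ has $|\langle y_t,w\rangle|<\varepsilon$ for more than $(1-\beta)T$ indices. Approximate $(w,\langle\bar x,w\rangle)$ by a pair $(w',z')$ from fixed $\varepsilon$-nets of the sphere and of $[-\Lambda_0,\Lambda_0]$. By Markov's inequality, $|\langle x_t,w-w'\rangle|\le\Lambda_0\varepsilon/\beta$ for all but $\beta T$ indices. Hence at least $(1-3\beta)T$ indices satisfy both $\lambda_t\ge\lambda_0$ and $|\langle x_t,w'\rangle-z'|\le C\varepsilon$.

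Given all $(x_t^\circ,\lambda_t)$, these events are independent, and each has probability at most $C\varepsilon$. A union bound gives total probability at most
$$
C\varepsilon^{-1}(3/\varepsilon)^N\,2^T(C\varepsilon)^{(1-3\beta)T}.
$$
Since $1-3\beta>\gamma$, this tends to zero for small fixed $\varepsilon$. Take $c_0=\min(\varepsilon,\beta)$. ∎

For $\varrho\in[-1,1]$ and $Q\in[-\infty,\infty]$, define a measure $k_{\varrho,Q}$ on $\mathbb R$ as follows. It is zero if $Q=\pm\infty$. For finite $Q$, it is the unit mass at $\varrho Q$ if $|\varrho|=1$, and otherwise it has density
$$
z\mapsto(1-\varrho^2)^{-1/2}\,\phi\big((Q-\varrho z)/\sqrt{1-\varrho^2}\big).
$$

**Lemma C.2.** *Fix a sample satisfying (C.1). Let $W=a+B\xi$ have size at most $D$, with $\operatorname{range}(B)\subset\mathcal A_0$, $\|B\|_{\rm op}\le s\to0$ and $\|B\|_*\ge\beta\sqrt N$ for a constant $\beta>0$. Then there is $c>0$ such that $\inf_{m\in\mathcal M_u}\operatorname{gap}_m(W)\ge c$ with probability tending to one. The convergence is uniform over such samples and rules.*

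*Proof.* We construct a nonlinear perturbation of $W$ that lowers the empirical risk. Fix $m$ until the last step.

**Choice of coordinates.** Put $Y_t=\langle y_t,W\rangle$. It has law $\mathsf N(\nu_t,\sigma_t^2)$, where $\nu_t=\langle y_t,a\rangle$ and $\sigma_t=\|B^\top y_t\|$. By (C.1), $T^{-1}\sum_t(|\nu_t|+\sigma_t)\le C$.

Since $\|B\|_F\le D$, at least $k=\lceil\beta^2N/(4D^2)\rceil$ singular values of $B$ are at least $\beta/(2\sqrt N)$. Let $E_0$ be the span of $k$ corresponding right singular vectors. Let $E\subset E_0$ be any subspace of dimension at least $k/2$, with projection $\Pi_E$. Then $\|B\Pi_E\xi\|\ge c$ with probability at least $1/2$, so (C.1) gives
$$
\frac1T\sum_t\mathbb P\big(|\langle\Pi_EB^\top y_t,\xi\rangle|\ge c_0c\big)\ge c_0/2 .
$$
By Chebyshev's inequality, at least $c_0T/4$ indices have $\|\Pi_EB^\top y_t\|\ge c'$ for a constant $c'>0$. By Markov's inequality, one of them also has $|\nu_t|+\sigma_t\le C$.

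Normalize this vector $\Pi_EB^\top y_t$, remove its direction from $E$, and repeat. Starting from $E_0$, this gives orthonormal vectors $e_i$ and indices $t_i$, for $i\le k/2$, such that
$$
\langle B^\top y_{t_i},e_i\rangle\ge c',\qquad|\nu_{t_i}|+\sigma_{t_i}\le C. \tag{C.2}
$$
The variables $Z_i=\langle e_i,\xi\rangle$ are independent standard normals. Put $\varrho_{ti}=\operatorname{Corr}(Y_t,Z_i)$, so that $\sum_i\varrho_{ti}^2\le1$. Indices with $\sigma_t=0$ are unaffected by the perturbation and are omitted from the sums that involve $\varrho_{ti}$.

**The perturbation.** Let $q_\alpha$ be an $\alpha$-quantile of $Y_t$ when $t$ is uniformly distributed. Then $|q_\alpha|\le C$ for $\alpha\in[u,1-u]$. Define
$$
\mathcal L(w)=\int\Big[q_\alpha+\frac1{(1-\alpha)T}\sum_t(\langle y_t,w\rangle-q_\alpha)_+\Big]dm(\alpha)\ \ge\ \widehat R_m(w).
$$
Also define the measure
$$
\omega=\frac1T\sum_{t,i}\sigma_t\varrho_{ti}^2\int\delta_{(\varrho_{ti},\,(q_\alpha-\nu_t)/\sigma_t)}\,\frac{dm(\alpha)}{1-\alpha},
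$$
where $\delta_{(\cdot,\cdot)}$ is a point mass. Its total mass is at most $C$. By (C.2), the terms with $t=t_i$ give mass at least $c$ to the set $\{|\varrho|\ge c,\ |Q|\le C\}$.

Lemma C.3 below therefore provides functions $\chi$ and $f=-\chi'/\phi$. They satisfy $\mathbb Ef(Z)=0$ and $\mathbb E[Zf(Z)]=\int\chi=0$. Put
$$
V=\sum_if(Z_i)Be_i,\qquad U_t=\langle y_t,V\rangle=\sigma_t\sum_i\varrho_{ti}f(Z_i).
$$
Then $\mathbb E\|V\|^2\le D^2$ and $\mathbb EU_t^2\le\sigma_t^2$.

Conditioning on $Z_i$ and integrating by parts gives
$$
\mathbb E[\mathbf 1\{Y_t>q\}f(Z_i)]=\varrho_{ti}\int\chi\,dk_{\varrho_{ti},\,(q-\nu_t)/\sigma_t}.
$$
The first-order term of $\mathbb E\mathcal L(W+\varepsilon V)-\mathbb E\mathcal L(W)$ is thus $\varepsilon\iint\chi\,dk_{\varrho,Q}\,d\omega\le-c\varepsilon$.

For the remainder, use $(y+d)_+-y_+-d\mathbf 1\{y>0\}\le|d|\mathbf 1\{|y|\le|d|\}$. For $\varepsilon\le1$ we have
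$$
\mathbb P(|Y_t-q|\le\varepsilon|U_t|)\le\mathbb P(|Y_t-q|\le\sqrt\varepsilon\,\sigma_t)+\mathbb P(|U_t|>\sigma_t/\sqrt\varepsilon)\le2\sqrt\varepsilon .
$$
By Cauchy–Schwarz, the total remainder is at most $C\varepsilon^{5/4}$. For a small constant $\varepsilon$, it follows that
$$
\mathbb E\mathcal L(W+\varepsilon V)\le\mathbb E\mathcal L(W)-c. \tag{C.3}
$$

**Concentration.** Both $W$ and $V$ are $s$-Lipschitz functions of $\xi$. By the Gaussian Poincaré inequality, $\|W\|$ and $\|V\|$ are at most $D+1$ with probability tending to one. For the same reason, $\mathcal L(W+\varepsilon V)$ differs from its mean by $o_P(1)$.

Likewise, $T^{-1}\sum_t(Y_t-q)_+$ differs from its mean by $o_P(1)$. This is uniform over bounded $q$, because the function is $1$-Lipschitz in $q$. The empirical $\alpha$-quantiles are bounded by $n(W)/u$. The variational formula for CVaR therefore gives $\widehat R_m(W)\ge\mathbb E\mathcal L(W)-o_P(1)$. With (C.3),
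$$
\widehat R_m(W+\varepsilon V)\le\widehat R_m(W)-c+o_P(1).
$$

The variable $\langle\xi,V\rangle$ has mean zero, and the Poincaré inequality bounds its variance by $4D^2$. Hence $\langle\mu,V\rangle=o_P(1)$. The vector
$$
d=\varepsilon\big(V-\langle\mu,V\rangle\,\Pi\mu/\|\Pi\mu\|^2\big)
$$
lies in $\mathcal A_0$, is orthogonal to $\mu$, and differs from $\varepsilon V$ by $o_P(1)$. So, with probability tending to one, $\|d\|\le C$ and $\widehat R_m(W+d)\le\widehat R_m(W)-c/2$.

**Uniformity in $m$.** On $[u,1-u]$, empirical CVaR is Lipschitz in $\alpha$ with constant $2n(w)/u^2$. Hence $m\mapsto\widehat R_m(w)$ is $C\|w\|$-Lipschitz in the Wasserstein distance $W_1$. The space $\mathcal M_u$ is compact in this distance. Applying the previous conclusion to a sufficiently fine finite net proves the lemma. ∎

**Lemma C.3.** *For each $C_1\ge1$ there is $c>0$ with the following property. Let $\omega$ be a measure on $[-1,1]\times[-\infty,\infty]$ with total mass at most $C_1$, and suppose that $\omega\{|\varrho|\ge1/C_1,\ |Q|\le C_1\}\ge1/C_1$. Then there is $\chi\in C_c^\infty(\mathbb R)$ with $\int\chi=0$ such that $f=-\chi'/\phi$ satisfies $|f|\le1$ and $|f'|\le1$, and*
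$$
\iint\chi\,dk_{\varrho,Q}\,d\omega\le-c .
$$

*Proof.* For fixed $\chi$, the integral $\int\chi\,dk_{\varrho,Q}$ is continuous in $(\varrho,Q)$. For $|\varrho|<1$ this follows from the density. For $\varrho\ne0$ it follows from the formula
$$
\int\chi\,dk_{\varrho,Q}=|\varrho|^{-1}\,\mathbb E\chi\big((Q-\sqrt{1-\varrho^2}\,Z)/\varrho\big).
$$
The admissible measures $\omega$ form a weakly compact set. By a finite covering argument and rescaling of $\chi$, it suffices to find for each $\omega$ some $\chi$ with $\int\chi=0$ for which the double integral is nonzero.

Suppose that there is none. Then the locally finite measure $\int k_{\varrho,Q}\,d\omega$ is a multiple of Lebesgue measure. Each $k_{0,Q}$ is also such a multiple, and hence so is
$$
\bar k=\int_{\varrho\ne0}k_{\varrho,Q}\,d\omega .
$$
For $\ell\ge1$ and $\varrho\ne0$, we have $k_{\varrho,Q}([-\ell,\ell])\le\min(2\ell,1/|\varrho|)$. Dominated convergence gives $\bar k([-\ell,\ell])/\ell\to0$ as $\ell\to\infty$, so $\bar k=0$. This contradicts the assumption that $\omega$ gives positive mass to points with $\varrho\ne0$ and $Q$ finite. ∎
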